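\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Res}{Res}

\title{Surjectivity of quotient maps \\ for additive group actions
on affine 3-space: \\ a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short algebraic proof of Bonnet's theorem that the quotient
map $F:\CC^3\rightarrow\CC^2$ of a non-trivial algebraic
$(\CC,+)$-action is surjective. If $F$ missed a point, two integrations
of polynomials and a sum of residues would produce an algebraic
primitive of $1/u$. The proof is valid over any algebraically closed
field of characteristic zero.
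\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, for
instance $\CC$, and let $B=k[x,y,z]$. A non-trivial algebraic
$(k,+)$-action on $k^3$ is the exponential of a $k$-derivation
$D\neq 0$ of $B$ which is locally nilpotent: each polynomial is killed
by some power of $D$. The invariants of the action form the ring
$A=\ker D$. Miyanishi's theorem (\cite{Miy}, see also
\cite[Chapter 5]{Fr}) says that $A=k[f,g]$ for two algebraically
independent polynomials $f,g$, and the {\em quotient map} is by
definition:
$$
F=(f,g):k^3\longrightarrow k^2 .
$$
Our purpose is to give an elementary proof of the following result,
which for $k=\CC$ is the main theorem of Bonnet's paper \cite{Bo}.

\begin{theorem}\label{surj}
For every non-trivial algebraic $(k,+)$-action on $k^3$, with or
without fixed points, one has $F(k^3)=k^2$.
\end{theorem}

The two earlier proofs known to us are topological. Bonnet lifts to
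$\CC^3$ a multiple of a 3-sphere surrounding a missing point. To do so
he builds analytic coverings, using Daigle's theorem that $F$ is
non-singular in codimension 1 \cite{Da}, and then glues the lifted
simplices by means of the action. Kaliman
\cite[Proposition 3.2 and Remark 3.3]{Ka} deduces surjectivity, for a
larger class of threefolds, from a finiteness theorem. Its proof uses
Stein factorization, affine modifications, vanishing theorems for the
homology of affine varieties and Thom isomorphisms. For the passage
from $\CC$ to other fields, see \cite{DK}.

The proof below needs none of these tools, and Miyanishi's theorem
serves only to define $F$. A relation $af+bg=1$ yields a closed 2-form
with poles along $f=0$ only. Its restriction to a rational section of
$F$ is a form $R(f,g)\,df\wedge dg$. Each residue of $R$ with respect
to $g$ is the derivative of an algebraic function of $f$. Yet these
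residues add up to $1/f$ plus a polynomial, which is impossible.

Several ideas are borrowed. The two lemmas of section {\bf 2} are
variants of standard facts which also open Bonnet's proof, and we prove
them again. The obstruction in degree 3 was found by Bonnet, and our
residues are an algebraic counterpart of Kaliman's Thom maps. That the
residues of an exact rational 2-form are derivatives is a classical
observation going back to Picard (see \cite{PS}). The contribution of
this note is to reduce the theorem to that observation, by an explicit
form and a single partial fraction decomposition. This is done in
sections {\bf 3} and {\bf 4}. Section {\bf 5} contains two examples,
which are not needed for the proof.

\section{Two preliminary lemmas}

\begin{lemma}\label{slice}
There exist $P\in A-\{0\}$ and $s\in B$, transcendental over $A$, such
that $B[1/P]=A[1/P][s]$.
\end{lemma}
\dem Choose $s$ with $Ds\neq 0$ and $D^2s=0$, and put $P=Ds$. Applying
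$D$ to an algebraic relation of least degree shows that $s$ is
transcendental over $A$. The derivation $D$ is locally nilpotent on
$B[1/P]$, with kernel $A[1/P]$. On the subring $A[1/P][s]$ it acts as
$P\,\partial/\partial s$, hence surjectively. So if $h\in B[1/P]$ and
$Dh$ lies in this subring, then $h$ does too. We conclude by induction
on the least $n$ such that $D^nh=0$.
\qed

Let $K$ be an algebraic closure of $k(f)$. The derivation $d/df$
extends uniquely to $K$, and we denote it by $c\mapsto c'$. We regard
$g$ as an indeterminate over $K$, so that $k(f,g)\subset K(g)$.

\begin{lemma}\label{arc}
For every $\gamma\in K$, there exist an integer $m\geq 1$ and a
homomorphism of $k[f]$-algebras $\phi:B\rightarrow K[[t]]$ such that
$\phi(g)=\gamma+t^m$.
\end{lemma}
\dem Put $B_K=B\otimes_{k[f]}K$ and extend $D$ to $B_K$ by
$K$-linearity. As $K$ is flat over $k[f]$, the kernel of this extension
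is $K[g]$, and $B_K$ embeds in $B_K[1/P]=K[g,1/P][s]$. So $B_K$ is the
coordinate ring of an irreducible affine surface over $K$.

The function $g-\gamma$ is not invertible in $B_K$, since its inverse
would be killed by $D$ and would therefore lie in $K[g]$. Hence it
vanishes at some point $p$. Take an irreducible curve through $p$ on
which $g-\gamma$ is not identically zero. (Choose a function vanishing
at $p$ but on no component of the curve $g=\gamma$, and take a
component of its zero set.) Expansion in a local parameter, at a point
above $p$ of the normalization of this curve, gives a $K$-homomorphism
$B_K\rightarrow K[[t]]$. It sends $g-\gamma$ to a non-zero series of
some order $m\geq 1$. An $m$-th root of that series is again a
parameter of $K[[t]]$, and we take it as $t$.
\qed

\section{Residues of closed forms}

We work with rational differential forms on $k^3$. Given
$h\in A-\{0\}$, a form is {\em defined over $B[1/h]$} if its
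coefficients with respect to $dx,dy,dz$ lie in $B[1/h]$. By lemma
\ref{slice}, it can then be written uniquely in terms of $df,dg,ds$,
with coefficients in $A[1/(hP)][s]$. For such a 2-form $\eta$, we set:
$$
R_\eta=\big(\mbox{coefficient of $df\wedge dg$ in $\eta$}\big)
\big|_{s=0}\ \in\ A[1/(hP)] .
$$
For $R\in K(g)$ and $\gamma\in K$, let $\Res_\gamma R\in K$ be the
coefficient of $(g-\gamma)^{-1}$ in the Laurent expansion of $R$ at
$g=\gamma$.

\begin{proposition}\label{res}
Let $\eta$ be a closed 2-form defined over $B[1/f]$. Then for every
$\gamma\in K$, the residue $\Res_\gamma R_\eta$ is the derivative of an
element of $K$.
\end{proposition}
\dem Write:
$$
\eta=W\,df\wedge dg+ds\wedge(U\,df+V\,dg),\qquad
\alpha=\Big(\int_0^s U\,ds\Big)df+\Big(\int_0^s V\,ds\Big)dg ,
$$
where $U,V,W$ are polynomials in $s$ over $A[1/(fP)]$. Then
$\eta-d\alpha$ is a multiple of $df\wedge dg$. Since it is closed, its
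coefficient does not depend on $s$. Evaluating that coefficient at
$s=0$, we find:
\begin{equation}\label{dec}
\eta=R_\eta\,df\wedge dg+d\alpha .
\end{equation}

Let $\phi$ be given by lemma \ref{arc}. As
$\phi(fP)=fP(f,\gamma+t^m)\neq 0$, it extends to a homomorphism
$B[1/(fP)]\rightarrow K((t))$. The field $K((t))$ has two commuting
derivations: $\partial_t$, and $\partial_f$ which acts on coefficients
by $c\mapsto c'$. We can therefore pull back (\ref{dec}) to forms in
$df,dt$, using the rule $du=\partial_fu\,df+\partial_tu\,dt$. With
$\phi^*\eta=w\,df\wedge dt$ and $\phi^*\alpha=u\,df+v\,dt$, this
gives:
$$
w=m\,t^{m-1}R_\eta(f,\gamma+t^m)+\partial_fv-\partial_tu .
$$
Compare the coefficients of $t^{-1}$. The series $w$ has no such term,
because $\phi$ maps $B[1/f]$ into $K[[t]]$. Neither has the derivative
$\partial_tu$. If $c$ is the coefficient of $t^{-1}$ in $v$, we obtain
$0=m\Res_\gamma R_\eta+c'$, that is $\Res_\gamma R_\eta=(-c/m)'$.
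\qed

\section{Proof of the theorem}

Suppose that $F$ misses a point. After adding constants to $f$ and $g$,
this point is the origin. After replacing $f$ by $f-\lambda g$ for a
general $\lambda\in k$, and multiplying $P$ by a constant, $P$ is monic
in $g$. We apply the previous sections to this choice of $f,g$. These
two polynomials have no common zero, so the Nullstellensatz provides
$a,b\in B$ such that:
\begin{equation}\label{bez}
af+bg=1,\qquad\mbox{that is}\qquad \frac ag+\frac bf=\frac1{fg} .
\end{equation}

\subsection{Construction of $\eta$}

The form $df\wedge dg/(fg)$ is closed, so (\ref{bez}) gives two
expressions of the same 3-form:
$$
\omega=d\Big(\frac bf\,df\wedge dg\Big)
=\frac{db\wedge df\wedge dg}{f}=-\frac{da\wedge df\wedge dg}{g} .
$$
Thus $f\omega$ and $g\omega$ are polynomial forms, and so is
$\omega=a(f\omega)+b(g\omega)$. Integrating its coefficient with
respect to $z$, we get $\omega=d\theta$, where $\theta=H\,dx\wedge dy$
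and $H\in B$. Set:
$$
\eta=\frac bf\,df\wedge dg-\theta,\qquad
\zeta=\frac ag\,df\wedge dg+\theta .
$$
Then $\eta$ is closed and defined over $B[1/f]$, while $\zeta$ is
defined over $B[1/g]$. By (\ref{bez}):
\begin{equation}\label{sum}
R_\eta+R_\zeta=\frac1{fg} .
\end{equation}

\subsection{The sum of the residues}

Add up the residues of (\ref{sum}) at all $\gamma\in K$. The right-hand
side contributes $1/f$. By proposition \ref{res}, $R_\eta$ contributes
the derivative of an element of $K$. By partial fractions, $R_\zeta$
contributes the coefficient of $g^{-1}$ in its expansion in decreasing
powers of $g$. Now $R_\zeta$ belongs to $k[f,g,1/(gP)]$ and $gP$ is
monic in $g$. So this coefficient belongs to $k[f]$, and it is a
derivative as well. Hence:
$$
\frac1f=c'\quad\mbox{for some } c\in K .
$$
The automorphisms of $K$ over $k(f)$ commute with the derivation, by
uniqueness of its extension. Replacing $c$ by the mean of its
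conjugates, we may thus assume that $c\in k(f)$. But the derivative of
a rational function has no simple pole. This contradiction proves
theorem \ref{surj}.
\qed

\section{Two examples}

\subsection{First example}

The threefold $SL_2=\{af+bg=1\}\subset k^4$ carries the locally
nilpotent derivation $f\,\partial/\partial b-g\,\partial/\partial a$.
Its kernel is $k[f,g]$, and its quotient map misses the origin. The
only step of our proof which fails here is the choice of $\theta$: the
form $\omega$ is regular but not exact. Indeed, once $A=k[f,g]$ is
known, we have used nothing about $k^3$ except that it is a smooth
irreducible affine threefold on which all regular 3-forms are exact.

\subsection{Second example}

On $k^3$, the polynomials $f=1+xy$ and $g=x$ have no common zero,
although $B[1/g]=k[f,g,1/g][z]$. Taking $a=1$, $b=-y$, $s=z$ and
$\theta=0$, we get $R_\eta=(1-f)/(fg)$. Its residue at $g=0$ is
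$1/f-1$, which is not a derivative. This time lemma \ref{arc} fails
for $\gamma=0$, because $gy=f-1$ makes $g$ invertible in $B_K$. The
reason is that $f$ and $g$ lie in the kernel of $\partial/\partial z$
but do not generate it.

\end{document}
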